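\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{A short proof of the boundedness of periods on proper varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\maketitle

Given a self-map $f$ of a set, call an element $P$ \emph{$f$-periodic} if
some positive iterate of $f$ fixes it; its \emph{$f$-period} is then the
size of its orbit. Fakhruddin \cite{fakhruddin} bounded the periods of
rational points under an endomorphism of a proper variety over a finitely
generated field (up to powers of $p$ in characteristic $p$). He also gave
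bounds over $p$-adic fields which do not depend on the endomorphism.

This note derives all three of his theorems from one short argument. If $P$
has prime period $\ell$, the $\ell$ chords joining consecutive points of
its orbit add up to zero. After rescaling, these chords are points of the
variety with values in a fixed finite ring. There are only finitely many
such points, so by passing to a fixed iterate of the map we can make the
chords all equal, and this forces $\ell$ to vanish in that ring.

\section{Finitely generated fields}

\begin{thm}[{\cite[Theorem 1]{fakhruddin}}]\label{thm:one}
Let $K$ be a finitely generated field, $X$ a proper $K$-scheme and $f$ a
$K$-endomorphism of $X$. There is an integer $N>0$ such that, for every
$f$-periodic point $P\in X(K)$:
\begin{itemize}
\item[(i)] if $K$ has characteristic $0$, then $f^N(P)=P$;
\item[(ii)] if $K$ has characteristic $p>0$, then the $f^N$-period of $P$
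is a power of $p$.
\end{itemize}
In other words, the periods in case \textup{(i)}, and their prime to $p$
parts in case \textup{(ii)}, all divide $N$.
\end{thm}

The proof in \cite{fakhruddin} descends to a finite field by
specialization. It forms the closure of an orbit, controls the eigenvalues
of $f$ on its cotangent space, and applies unipotence to the filtration by
powers of the maximal ideal. This misses the powers of the residue
characteristic. They must be recovered from a second prime, or from the
delicate valuation estimate of \cite[Proposition 2]{fakhruddin}. Huang
\cite{huang} follows the same route. Whang \cite{whang} treats integral
points and arbitrary sets of maps, using orbit closures, two primes and a
lemma of Bass and Lubotzky \cite{bass-lubotzky}; his bound, like ours, is
built from factorials of point counts over finite rings. The power series
methods of Hutz \cite{hutz} and Bell--Ghioca--Tucker \cite{bgt} assume
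smoothness.

The sum around a cycle used below is an old device. It occurs in Minkowski's
lemma on finite subgroups of $\mathrm{GL}_n(\mathbf{Z})$ \cite{minkowski}
and in work on cycles of polynomials and rational functions
\cite{pezda,morton-silverman,desjardins-zieve}. The closest argument known
to us is Kang's \cite[proof of Theorem 1.1]{kang}, for polynomial maps of
$\mathbf{Z}^n$. He divides $f(P)-P$ by the largest possible power of $p$,
follows this vector modulo $p$ by Taylor expansion, bounds the eventual
period of the Jacobian matrix, and concludes with two primes. What we add is
to regard the rescaled chord as a \emph{point of the scheme}, and to work
modulo $p^2$. The first change replaces the expansions, eigenvalues and
filtrations by the pigeonhole principle, on a scheme with any singularities.
The second makes the residue characteristic behave like every other prime.

\begin{prop}\label{prop:one}
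Let $\OO$ be a discrete valuation ring, $I$ a proper ideal of $\OO$, and
$B=(\OO/I)[\epsilon]$ with $\epsilon^2=0$. Let $\XX$ be an $\OO$-scheme
with $\XX(B)$ finite, and put $N=|\XX(B)|!$. If $f$ is an
$\OO$-endomorphism of $\XX$ and $P\in\XX(\OO)$ is $f$-periodic, then every
prime number dividing the $f^N$-period of $P$ lies in $I$.
\end{prop}

\begin{proof}
Let $\ell$ be such a prime, and choose an iterate $g$ of $f^N$ under which
$P$ has period exactly $\ell$. Every cycle of $f$ in $\XX(B)$ has length
dividing $N$, so
\begin{equation}\tag{$*$}\label{eq:fixed}
\text{$g$ fixes every $g$-periodic point of $\XX(B)$.}
\end{equation}
In particular $g(P)\equiv P \pmod I$, and $g$ fixes the point $x\in\XX$ to
which $P$ specializes. Let $A$ be the local ring of $\XX$ at $x$ and
$\sigma$ its endomorphism induced by $g$. Points of $\XX(\OO)$ or $\XX(B)$
specializing to $x$ are local $\OO$-algebra homomorphisms from $A$ to $\OO$
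or $B$, and $g$ acts on them by composition with $\sigma$.

The image of the $\OO$-linear map $P\sigma-P:A\to\OO$ is a nonzero ideal
$\delta\OO\subset I$. Thus
\[
P\sigma-P=\delta D, \qquad\text{with $D:A\to\OO$ linear and surjective.}
\]
Since $P$ and $P+\delta D$ are ring homomorphisms, $D(1)=0$ and
\[
D(ab)=P(a)D(b)+P(b)D(a)+\delta D(a)D(b).
\]
The last term lies in $I$, so $v=(P+\epsilon D)\bmod I$ is a local
$\OO$-algebra homomorphism $A\to B$, that is, a point of $\XX(B)$. From
$P\sigma^\ell=P$ we get $D\sigma^\ell=D$, so $v$ is $g$-periodic. By
\eqref{eq:fixed} it is fixed, whence $D\sigma\equiv D\pmod I$. Therefore
\[
0=\frac{P\sigma^\ell-P}{\delta}
 =D+D\sigma+\dots+D\sigma^{\ell-1}\equiv \ell D \pmod I .
\]
As $D$ takes the value $1$, we have $\ell\in I$.
\end{proof}

To apply this we need a discrete valuation ring with finite residue field.
The next lemma is standard. In characteristic zero it is a weak form of the
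embedding theorem of Lech \cite{lech} and Cassels \cite{cassels}.

\begin{lem}\label{lem:one}
Every finitely generated domain $R$ embeds in a discrete valuation ring
with finite residue field.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_r$ generate $R$, and let $F$ be the prime field of
$\Frac R$. By Noether normalization, each $x_i$ satisfies a monic equation
over a polynomial subring $F[t_1,\dots,t_d]$ of $F[x_1,\dots,x_r]$. If
$F=\mathbf{F}_p$, put $\Lambda=\mathbf{F}_p[[u]]$. If $F=\mathbf{Q}$, put
$\Lambda=\mathbf{Z}_p$, where $p$ divides no denominator in these $r$
equations. As $\Lambda$ is uncountable, we can send the $t_j$ to elements
of $\Lambda$ algebraically independent over $F$. The resulting embedding of
$F(t_1,\dots,t_d)$ extends to an embedding of $\Frac R$ in a finite
extension $L$ of $\Frac\Lambda$. The $x_i$ become integral over $\Lambda$,
so $R$ lands in the ring of integers of the local field $L$.
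\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By spreading out \cite[8.8.2 and 8.10.5]{ega}, the pair $(X,f)$ is the base
change of a proper scheme with an endomorphism over a finitely generated
subring $R\subset K$. We may enlarge $R$ so that $K=\Frac R$. Embed $R$ in
a ring $\OO$ as in Lemma \ref{lem:one}, of residue characteristic $p$, and
let $\XX$ be the base change of the model to $\OO$. The valuative criterion
of properness gives
\[
X(K)\subset\XX(\Frac\OO)=\XX(\OO),
\]
compatibly with $f$. In case (i) take $I=p^2\OO$, which contains no prime
number. In case (ii) take for $I$ the maximal ideal, which contains no
prime number other than $p$. In both cases $B$ is a finite local ring and
$\XX$ is of finite type, so $\XX(B)$ is finite. Proposition \ref{prop:one}
now gives the result.
\end{proof}

\begin{rems}
(1) Properness is needed only to turn rational points into integral ones.
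If $\XX$ is separated and of finite type over a finitely generated domain
$R$ of characteristic zero, then $\XX(R)\subset\XX(\OO)$. So the periods in
$\XX(R)$ of all $R$-endomorphisms divide a single integer (compare
\cite[Theorem 1.2]{whang}).
(2) In characteristic $p$ every ideal contains $p$. The argument therefore
does not address the question, raised in \cite{fakhruddin}, of whether the
powers of $p$ in (ii) can be unbounded.
\end{rems}

\section{$p$-adic fields}

In this section $K$ is a finite extension of $\mathbf{Q}_p$, with ring of
integers $\OO$ and residue field $k$. For a scheme $\XX$ of finite type
over $\OO$ we put
\[
B=(\OO/p^2\OO)[\epsilon], \qquad N(\XX)=|\XX(B)|! .
\]
The uniform bound of \cite[Theorem 2]{fakhruddin} needs no further work.

\begin{thm}\label{thm:two}
Let $\XX$ be proper over $\OO$. For every $\OO$-endomorphism $f$ of $\XX$,
the period of every $f$-periodic point of $\XX(K)$ divides $N(\XX)$.
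\end{thm}

\begin{proof}
We have $\XX(K)=\XX(\OO)$. Apply Proposition \ref{prop:one} with
$I=p^2\OO$.
\end{proof}

\begin{rem}
We have made no attempt to keep the constant small. Much better numerical
bounds are given in \cite{hutz,bgt,huang}.
\end{rem}

Finally we recover \cite[Theorem 3]{fakhruddin}. For a rational map $f$, a
periodic point in $\XX(K)$ is understood to have its whole orbit in the
domain of definition of $f$. We write $Z(f)$ for the complement of that
domain.

\begin{thm}\label{thm:three}
Let $\XX$ be integral and proper over $\OO$, and let $f$ be a birational
self-map of $\XX$ over $\OO$ such that $Z(f^m)\cap Z(f^{-m})$ is empty for
each $m>0$. Then every $f$-periodic point of $\XX(K)$ has period at most
$|\XX(k)|\,N(\XX)$.
\end{thm}

\begin{proof}
Let $(P_j)_{j\in\mathbf{Z}/n}$ be a cycle of length $n$ in
$\XX(K)=\XX(\OO)$, with $f(P_j)=P_{j+1}$. After shifting the indices, $P_0$
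and $P_m$ specialize to the same point $x$ for some $m$ with
$1\le m\le|\XX(k)|$. Choose a sign such that $g=f^{\pm m}$ is defined at
$x$. Whenever $P_j$ specializes to $x$, the map $g$ is defined along $P_j$
and $g(P_j)=P_{j\pm m}$. For the minus sign this holds because
$g\circ f^m$ is defined, and hence is the identity, near the $K$-point
$P_{j-m}$.

So $g$ sends one of $P_0,P_m$ to the other. It therefore fixes $x$ and
induces an endomorphism of $\YY=\Spec\OO_{\XX,x}$. By induction all the
$P_{jm}$ specialize to $x$, and they form a $g$-cycle of length
$n/\gcd(n,m)$ in $\YY(\OO)$. Since $\YY(B)\subset\XX(B)$, Proposition
\ref{prop:one} applied to $\YY$ shows that this length divides $N(\XX)$.
Hence $n\le mN(\XX)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bass-lubotzky}
H.~Bass and A.~Lubotzky, \emph{Automorphisms of groups and of schemes of
finite type}, Israel J. Math. \textbf{44} (1983), 1--22.

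\bibitem{bgt}
J.~P.~Bell, D.~Ghioca and T.~J.~Tucker, \emph{Applications of $p$-adic
analysis for bounding periods of subvarieties under \'etale maps},
Int. Math. Res. Not. (2015); arXiv:1310.5775.

\bibitem{cassels}
J.~W.~S.~Cassels, \emph{An embedding theorem for fields}, Bull. Austral.
Math. Soc. \textbf{14} (1976), 193--198.

\bibitem{desjardins-zieve}
D.~L.~desJardins and M.~E.~Zieve, \emph{Polynomial mappings mod $p^n$},
arXiv:math/0103046.

\bibitem{fakhruddin}
N.~Fakhruddin, \emph{Boundedness results for periodic points on algebraic
varieties}, Proc. Indian Acad. Sci. Math. Sci. \textbf{111} (2001),
173--178. We follow the numbering of arXiv:math/0212200.

\bibitem{ega}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV,
troisi\`eme partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{28}
(1966).

\bibitem{huang}
K.~Huang, \emph{Uniform bounds for periods of endomorphisms of varieties},
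J. Number Theory \textbf{221} (2021), 358--364.

\bibitem{hutz}
B.~Hutz, \emph{Good reduction of periodic points on projective varieties},
Illinois J. Math. \textbf{53} (2009), 1109--1126.

\bibitem{kang}
M.~Kang, \emph{Integral periodic orbits on affine spaces},
arXiv:2310.07404.

\bibitem{lech}
C.~Lech, \emph{A note on recurring series}, Ark. Mat. \textbf{2} (1953),
417--421.

\bibitem{minkowski}
H.~Minkowski, \emph{Zur Theorie der positiven quadratischen Formen},
J. Reine Angew. Math. \textbf{101} (1887), 196--202.

\bibitem{morton-silverman}
P.~Morton and J.~H.~Silverman, \emph{Rational periodic points of rational
functions}, Internat. Math. Res. Notices (1994), 97--110.

\bibitem{pezda}
T.~Pezda, \emph{Cycles of polynomial mappings in several variables},
Manuscripta Math. \textbf{83} (1994), 279--289.

\bibitem{whang}
J.~P.~Whang, \emph{On periodic orbits of polynomial maps},
arXiv:2305.13529.

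\end{thebibliography}

\end{document}
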